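\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\vol{\operatorname{vol}}
\def\Int{\operatorname{int}}
\newcommand{\dev}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{The multiplicity of affine blenders and parablenders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $m$ affine contractions of $\R^d$ with a common linear part $A$, and a compact set covered twice by the images of its interior. Under non-resonance and exponential separation, we prove that \emph{every} point of this set lies in $(m|\det A|)^{n+o(n)}$ cylinders of order $n$. The matrix $A$ may have Jordan blocks, complex eigenvalues and several rates of contraction, so the result applies to parablenders.

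With the inequalities reversed, the same proof gives the sharp Frostman exponent of the natural self-affine measure, without any covering assumption.
\end{abstract}

\tableofcontents
\bigskip

Blenders were introduced by Bonatti and D\'iaz \cite{BD} to produce intersections that no perturbation can destroy. Their mechanism is a covering property: a compact set $\Omega$ is contained in the union of the images of its interior under finitely many contractions. Every point of $\Omega$ can then be pulled back forever, and so has a coding. The same mechanism in spaces of jets gives Berger's parablenders \cite{Be,BCP}.

The covering property does not say how many codings a given point has. A volume count gives the average number, but it gives no lower bound at a prescribed point.

This problem has mostly been studied for expansions in a non-integer base $\beta\in(1,2)$, where the average number of prefixes of length $n$ is $(2/\beta)^n$. Feng and Sidorov \cite{FS} showed that below the golden ratio every interior point has exponentially many prefixes. Baker \cite{Ba} improved their exponents, and Kempton \cite{Ke} obtained the rate $2/\beta$ at almost every point when the Bernoulli convolution is absolutely continuous. Our concern is the dimension $d\geq 2$. There one knows conditions for a covering \cite{DJK,HS}, but to our knowledge the growth rate at every point has remained open. We determine it for a large class of systems.

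Let $A$ be an invertible linear map of $V=\R^d$ whose eigenvalues have modulus less than $1$, and put $\Delta=|\det A|$. Let $D\subset V$ be a set of $m\geq2$ digits, and $f_u(x)=Ax+u$ for $u\in D$. For a word $w\in D^n$ we write
\[f_w(x)=A^nx+\pi(w),\qquad \pi(w)=\sum_{0\le i<n}A^iw_i .\]
Let $\mu$ be the law of $\sum_{i\ge0}A^iw_i$ for independent uniform digits. Its support $K$ is the attractor. The \emph{multiplicity} of order $n$ of a point is
\[M_n(x)=\#\{w\in D^n:\ x\in f_w(K)\}.\]

\begin{definition}
A non-empty compact set $\Omega\subset V$ is a \emph{branching blender} if there is $n_0\ge1$ such that each point of $\Omega$ belongs to $f_w(\Int\Omega)$ for at least two words $w\in D^{n_0}$.
\end{definition}

This asks little more than the covering property $\Omega\subset\bigcup_uf_u(\Int\Omega)$. Under that property, the number of words $w\in D^n$ with $x\in f_w(\Int\Omega)$ is non-decreasing in $n$ and lower semicontinuous in $x$. By compactness, either $\Omega$ is branching, or one of its points is covered by a single word of each length.

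For each complex eigenvalue $\lambda$ we fix an eigenform, that is, a linear map $\psi\ne0$ from $V$ to $\mathbb C$ with $\psi\circ A=\lambda\psi$. We make two assumptions.
\begin{itemize}
\item[$(H_1)$] \emph{Non-resonance.} Each eigenvalue has a single Jordan block, and no quotient of two distinct eigenvalues is a root of unity.
\item[$(H_2)$] \emph{Exponential separation.} There is $C_0>0$ such that, for infinitely many $n$, one has $|\psi(\pi(w)-\pi(w'))|\ge e^{-C_0n}$ for all distinct $w,w'\in D^n$ and all these eigenforms $\psi$.
\end{itemize}
The second is Hochman's condition \cite{Ho1}, imposed in each eigendirection as in \cite{Ra1}. Our main result is:

\begin{theo}\label{A}
Assume $(H_1)$ and $(H_2)$, and let $\Omega$ be a branching blender. Then, uniformly in $x\in\Omega$,
\[\lim_{n\to\infty}\frac1n\log M_n(x)=\log(m\Delta)\qquad\text{and}\qquad\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=d.\]
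\end{theo}

Thus, as soon as every point has two choices, every point has the average number of choices, up to a subexponential factor. Some separation is needed: in Pisot bases the typical growth rate is smaller than the average one \cite{FS}.

\subsection*{Upper bounds: the Frostman exponent}
The upper estimate needs no blender. Let $e^{-\chi_1}>\dots>e^{-\chi_p}$ be the moduli of the eigenvalues, with multiplicities $d_1,\dots,d_p$. Put $S_j=d_1\chi_1+\dots+d_j\chi_j$, $S_0=0$, and
\[d_*=\sum_{j=1}^p\frac{\min(\log m,S_j)-\min(\log m,S_{j-1})}{\chi_j}.\]
This is the minimum of $d$ and the affinity dimension. By Falconer \cite{Fa} it bounds the upper box dimension of $K$, so it cannot be increased in the next statement.

\begin{theo}\label{B}
Assume $(H_1)$ and $(H_2)$. For every $\varepsilon>0$ there is $C>0$ such that, for all $x\in V$, $n\ge1$ and $0<r<1$,
\[M_n(x)\le Ce^{\varepsilon n}\max(1,m\Delta)^n\qquad\text{and}\qquad\mu(B(x,r))\le Cr^{d_*-\varepsilon}.\]
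\end{theo}

On the line this is a theorem of Shmerkin \cite{Sh}. For similarities of $\R^d$, under close hypotheses, it is due to Corso and Shmerkin \cite{CS}. Both works also treat non-uniform weights. For diagonal systems the Hausdorff dimension was computed by Rapaport \cite{Ra1} and Z.~Feng \cite{Fe}. For the Hausdorff dimension, exponential separation has recently been weakened to the absence of exact overlaps, on the line \cite{Op} and for diagonal sets \cite{Ra2}. These dimension results describe $\mu$-typical points. Theorem~\ref{B} is a bound at all points for a non-conformal linear part, which need not be diagonalizable.

\subsection*{Parablenders and power series with signs}
For two maps with weak contraction, the hypotheses can be checked directly.

\begin{coro}\label{C}
For each $d$ there is $\rho_d<1$ with the following property. Let $b$ be a cyclic vector of $A$. Suppose that the eigenvalues of $A$ are algebraic, have modulus in $(\rho_d,1)$, and are not roots of a non-zero polynomial with coefficients in $\{0,\pm1\}$. Suppose also that no quotient of two distinct eigenvalues is a root of unity. Then the conclusions of Theorem~\ref{A} hold for the maps $x\mapsto Ax\pm b$ on a neighborhood of $0$.
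\end{coro}

This covers complex bases and simultaneous expansions in several bases. It also covers the affine parablender, for which $A$ is the multiplication by $X$ on $\R[X]/(X-\lambda)^d$ and $b=1$. In that case it reads as follows. Let $\lambda\in(\rho_d,1)$ be rational and let $y_0,\dots,y_{d-1}$ be any sufficiently small real numbers. Among the series $F(X)=\sum\pm X^i$ such that $F^{(j)}(\lambda)=y_j$ for all $j<d$, the first $n$ signs can be chosen in $(2\lambda^d)^{n+o(n)}$ ways.

\subsection*{Renormalization of forests}
Suppose that the worst multiplicity deviates from the average at an exponential rate $\alpha>0$. The words of a long block which cover a point leave a large, well separated set of remainders. We split this set into binary trees. Choosing a word then amounts to tossing coins, each of which will displace the remainder at some later time. When many coins act at the same time, the remainder is spread along a segment. For a while the count is that of a quotient of $V$, where by induction there is no deviation.

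Blocks of one length give too few simultaneous coins. However, a block made of many shorter ones can itself be split into trees, once the trees of the shorter blocks have been used. Repeating this over many nested lengths lowers $\alpha$ by a definite amount, which is a contradiction.

Several ingredients come from earlier work. An induction on projections is used in \cite{Ho2,Ra1,CS}. Smoothing by sums of many independent variables underlies Hochman's inverse theorem \cite{Ho1}. Splitting into two-point measures and accumulating their effect over scales appear in the works of Varj\'u \cite{Va} and Kittle and Kogler \cite{KK}. Our extraction of trees is a Ramsey argument in the spirit of Furstenberg and Weiss \cite{FW}. The proof below is self-contained and uses no inverse theorem.

\subsection*{Open problems}
We do not remove the subexponential factors, so we obtain no absolute continuity. We do not know whether, for $d\ge2$, the absence of exact overlaps can replace $(H_2)$ in Theorems~\ref{A} and~\ref{B}. Our argument uses that all the maps have the same linear part, and it does not treat nonlinear blenders.

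\section{Objects involved in the proofs}

This section states a counting result, Theorem~\ref{D}, which contains both the upper and the lower bounds.

\subsection{Preliminaries}
We fix a Euclidean norm on $V$ for which $\rho:=\|A\|<1$, and put $\Lambda=\|A^{-1}\|$.

A length $N$ is \emph{separated} if the inequality in $(H_2)$ holds at $N$ with the constant $2C_0$. Two distinct words remain distinct when a common suffix is appended. Hence if $(H_2)$ holds at $n$, all lengths in $[n/2,n]$ are separated. In particular, every positive integer has infinitely many separated multiples.

It follows that $(H_1)$ and $(H_2)$ pass to the iterates $(A^{n_0},\pi(D^{n_0}))$ of the system. They also pass to its non-trivial quotients by $A$-invariant subspaces, since an eigenform of the quotient is an eigenform of $A$. By $(H_2)$, these operations identify no digits.

\subsection{The upper case and the lower case}
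We treat two situations together. Each comes with a sign $\varsigma$, two sets $\Omega\subset\Omega^+$, and numbers $\eta$ and $\hat m$.

\smallskip
\noindent\emph{Upper case.} Here $\varsigma=1$, $\eta=1$, $\hat m=\max(m,1/\Delta)$ and $\Omega^+=V$. The set $\Omega$ is the closed ball centered at $0$ of radius $R_0$, where $\rho R_0+\max_D|u|\le R_0-1$.

\smallskip
\noindent\emph{Lower case.} Here $\varsigma=-1$, $\hat m=m$, and $\Omega$ is a branching blender with $n_0=1$. The set $\Omega^+$ is the closed $2\eta$-neighborhood of $\Omega$, with $\eta>0$ so small that each of its points lies in two of the sets $f_u(\Omega)$. Comparing volumes gives $m\Delta\ge2$.

\smallskip
In both cases $\hat m\Delta\ge1$. We write $X\preceq Y$ for $X\le Y$ in the upper case, and for $X\ge Y$ in the lower case. We also put
\[\dev{c}=e^{\varsigma c}.\]
Thus $X\preceq\dev c$ says that $X$ deviates from $1$, in the unwanted direction, by a factor at most $e^c$. Note that $\dev c\preceq\dev{c'}$ whenever $c\le c'$.

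\subsection{Counting in a quotient}
Let $E$ be any linear subspace of $V$, not necessarily invariant. For $t\in\Z$ we endow $V/E$ with the Euclidean norm
\[|x|_t=\operatorname{dist}(A^{-t}x,A^{-t}E),\qquad\text{which satisfies}\qquad\rho^{-1}|x|_t\le|x|_{t+1}\le\Lambda|x|_t .\]
Let $\Omega_t$ and $\Omega_t^+$ be the images in $V/E$ of $A^t\Omega$ and $A^t\Omega^+$. The second contains the closed $2\eta$-neighborhood of the first for $|\cdot|_t$. Let $\vol_t$ be the volume of the unit ball of $|\cdot|_t$, for a fixed Lebesgue measure on $V/E$, with $\vol_t=1$ if $E=V$.

For a word $w$ indexed by an interval $[s,t)$ of integers, we set $\pi(w)=\sum_{s\le i<t}A^iw_i\in V/E$. For $x\in V/E$, define
\[W_{s,t}(x)=\{w:\ x-\pi(w)\in\Omega_t\},\qquad a_{s,t}=\hat m^{\,t-s}\,\frac{\vol_t}{\vol_s},\qquad Z_{s,t}(x)=\frac{\#W_{s,t}(x)}{a_{s,t}}.\]
The map $A^{-s}$ identifies the objects attached to $E$ and $[s,t)$ with those attached to $A^{-s}E$ and $[0,t-s)$. Estimates valid for all $E$ of a given dimension can therefore be translated in time.

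The ratio $\vol_{t+1}/\vol_t$ is at most $1$, and equals $\Delta$ divided by the Jacobian of $A$ on $A^{-t-1}E$. This Jacobian is at most $1$, so
\[1\le a_{s,t}\le\hat m^{\,t-s}.\]
In the lower case, $\#W_{s,t}(x)\ge2^{t-s}$ for $x\in\Omega_s^+$.

For $s<t<t'$ and $|y|_t\le\eta$ we have the \emph{splitting inequality}
\begin{equation}\label{split}
Z_{s,t'}(x+y)\preceq\frac1{a_{s,t}}\sum_{w\in W_{s,t}(x)}Z_{t,t'}(x-\pi(w)+y).
\end{equation}
In the lower case, the right side counts only some of the words of $W_{s,t'}(x+y)$. In the upper case it counts all of them. Indeed, if $ww'\in W_{s,t'}(x+y)$, then $|x+y-\pi(w)|_t\le R_0-1$, and so $w\in W_{s,t}(x)$.

\begin{theo}\label{D}
Assume $(H_1)$ and $(H_2)$. In both cases, for every $\varepsilon>0$ there is $C$ such that
\[Z_{s,t}(x)\preceq\dev{\varepsilon(t-s)+C}\]
for every subspace $E$, all $s<t$ and all $x\in\Omega_s^+$.
\end{theo}

In the upper case, a ball of bounded radius for $|\cdot|_t$ is covered by boundedly many translates of $\Omega_t$. A bound on $\#W_{s,t}(x)$ valid for all $x$ thus also bounds, up to a constant, the number of words for which $|x-\pi(w)|_t$ is bounded. We use this without further comment.

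\section{Structure of the proofs}

\subsection{Proof of Theorem~\ref{B}}
We use the upper case. Since $K\subset\Omega$, the bound on $M_n$ is Theorem~\ref{D} with $E=0$.

Let $V_j$ be the quotient of $V$ by the generalized eigenspaces of modulus less than $e^{-\chi_j}$. On $V_j$, the map $A$ has Jacobian $e^{-S_j}$ and $A^{-1}$ has spectral radius $e^{\chi_j}$. Put
\[n_j=\lfloor(1-\varepsilon)|\log r|/\chi_j\rfloor,\qquad n_{p+1}=0.\]
For small $r$ these integers decrease, and $A^{-n_j}$ has norm at most $1/r$ on $V_j$.

If $\sum A^iw_i\in B(x,r)$, then for each $j$ the vector $A^{-n_j}(x-\sum_{i<n_j}A^iw_i)$ is bounded in $V_j$. This event depends only on the first $n_j$ digits. By Theorem~\ref{D} in $V_j$, its probability given the first $n_{j+1}$ digits is at most
\[C\exp\big((\varepsilon-\min(\log m,S_j))(n_j-n_{j+1})\big).\]
We multiply these bounds for $j=p,\dots,1$. Summation by parts gives
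\[\sum_j\min(\log m,S_j)(n_j-n_{j+1})=(1-\varepsilon)d_*|\log r|+O(1).\]
Hence $\mu(B(x,r))\le C'r^{d_*-O(\varepsilon)}$. \qed

\subsection{Proof of Theorem~\ref{A}}
As $M_n(x)$ is non-decreasing in $n$, we may pass to an iterate and assume $n_0=1$. Then $m\Delta\geq2$ and $d_*=d$, so the upper bounds follow from Theorem~\ref{B}.

The covering property gives $\Omega\subset K$. The lower case of Theorem~\ref{D} with $E=0$ therefore gives $M_n\ge ce^{-\varepsilon n}(m\Delta)^n$ on $\Omega^+$, for some $c=c(\varepsilon)>0$.

Let $x\in\Omega$ and let $r$ be small. Choose $n=O(|\log r|)$ such that the sets $f_w(K)$, $w\in D^n$, have diameter less than $r/2$. Let $I$ be the number of those which meet $B(x,r/2)\subset\Omega^+$. Then
\[\mu(B(x,r))\ge Im^{-n}\qquad\text{and}\qquad I\,\Delta^n\vol(K)\ge\int_{B(x,r/2)}M_n .\]
Thus $\mu(B(x,r))\ge c'r^de^{-\varepsilon n}\ge c'r^{d+O(\varepsilon)}$. \qed

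\subsection{Proof of Corollary~\ref{C}}
Since $b$ is cyclic, $(H_1)$ holds and $\psi(b)\ne0$ for each eigenform. The differences in $(H_2)$ have the form $2\psi(b)F(\lambda)$, where $F\neq0$ has degree less than $n$ and coefficients in $\{0,\pm1\}$. By assumption $F(\lambda)\ne0$, so Liouville's inequality gives $(H_2)$.

To find the blender we adapt the feedback construction of \cite{Gu,DJK}.

\begin{lemma}
Suppose that $\mathrm{Id}=\sum_{j=1}^ph_jA^j$, with real $h_j$ and $H:=\sum|h_j|<\sqrt2$. Then some neighborhood of $0$ is a branching blender for $x\mapsto Ax\pm b$.
\end{lemma}

\begin{proof}
For $u=(u_{-1},\dots,u_{-p})\in\R^p$, put
\[\Xi(u)=\sum_{0\le i<j\le p}h_ju_{i-j}A^ib.\]
Given $\epsilon\in\R$, let $u_0=\sum_jh_ju_{-j}-\epsilon$ and $u'=(u_0,u_{-1},\dots,u_{1-p})$. The assumed identity gives
\[\Xi(u)=A\,\Xi(u')+\epsilon b.\]
So the image of $\Xi$ contains $A^{-1}b$ and is invariant under $A^{-1}$. Hence $\Xi$ is onto, and open.

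Evaluating the identity on an eigenvector shows $H>1$. Choose $c$ with $1+H<c<1/(H-1)$, and set $\Omega=\Xi([-c,c]^p)$. Start from $u\in[-c,c]^p$ and take for $\epsilon\in\{\pm1\}$ the sign of $\sum h_ju_{-j}$. Then
\[|u_0|\le\max(1,H\|u\|_\infty-1)\le\max(1,\|u\|_\infty-\theta),\qquad\theta=1-(H-1)c>0.\]
After a fixed number of such steps, $\|u\|_\infty\le1$. At the next step both signs give $\|u'\|_\infty\le1+H<c$, that is, a point of $\Int\Omega$.
\end{proof}

It remains to find the $h_j$. Let $j_i=M^{i-1}$ for $1\le i\le d$. For a monic real polynomial $F$ of degree $d$, the congruence $\sum_ic_iX^{j_i}\equiv1\pmod F$ is a linear system in $(c_i)$ which depends continuously on $F$. For $F=(X-1)^d$ its unique solution is given by the Lagrange weights $c_i=\prod_{l\ne i}j_l/(j_l-j_i)$. For a large integer $M$ they satisfy $\sum|c_i|<\sqrt2$. The same then holds for all $F$ in a neighborhood of $(X-1)^d$.

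By Dirichlet's theorem, if $\rho_d$ is close enough to $1$, the characteristic polynomial of some bounded power of $A$ lies in this neighborhood. The Cayley--Hamilton theorem gives the required identity. \qed

\subsection{Proof of Theorem~\ref{D}: trees and forests}\label{forests}
We use descending induction on $d'=\dim E$. For $E=V$ we have $Z_{s,t}=(m/\hat m)^{t-s}\preceq1$. Assume the theorem for subspaces of dimension $d'+1$, and put
\[z_n=\sup\{\varsigma\log Z_{0,n}(x):\ \dim E=d',\ x\in\Omega_0^+\}.\]
This sequence is finite, and it is subadditive by \eqref{split}. We must show that $\alpha:=\lim z_n/n=\inf z_n/n$ is not positive. \emph{From now on we assume $\alpha>0$}, and $E$ has dimension $d'$ unless stated otherwise.

\paragraph{Constants.}
Put
\[\sigma=\min\Big(\frac\alpha8,\frac{\log2}2\Big),\qquad\gamma_0=\min\Big(\frac\alpha8,\ \frac{|\log\rho|}{4(d+2)}\min\Big(1,\frac{\alpha}{2\log\Lambda}\Big)\Big).\]
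Lemmas~\ref{sep} and~\ref{tree} provide an integer $Q\ge2$ and a number $\kappa\in(0,1/2]$, which depend only on the system, $\Omega$, $\eta$ and $\alpha$. We set
\[\delta=\frac{\kappa\gamma_0}{48Q},\qquad\alpha'=\alpha+\delta .\]
The letter $C$ denotes constants which depend only on the data chosen so far. By the definition of $\alpha$,
\begin{equation}\label{basic}
Z_{s,t}(x)\preceq\dev{\alpha'(t-s)+C}\qquad\text{for }s<t\text{ and }x\in\Omega_s^+.
\end{equation}

Next we take a large integer $L$, and put $\Gamma=\rho^{-L}$ and $k=2\lfloor\Gamma^{1/(d+2)}\rfloor$. The \emph{date} of a non-zero vector $v\in V/E$ is the largest integer $\tau$ with $|v|_\tau\le\eta$. It satisfies $|v|_\tau>\eta/\Lambda$. The \emph{level} of $v$ is $\lfloor\tau/L\rfloor$. Thus $v$ has level at least $j$ if and only if $|v|_{jL}\le\eta$.

By the pigeonhole principle there is an integer $k_0$, of order $Lk^{d+1}$, with the following property: among any $k_0$ vectors of the same level, there are $k$ which have the same date $\tau$ and lie within $\eta/k$ of each other for $|\cdot|_\tau$. We put
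\[P=Lk_0,\qquad\gamma=\gamma_0L/P.\]
For large $L$ we have $P\ge Q$ and $2P\le\Gamma$.

\begin{definition}
The \emph{tree} of height $0$ is $\{0\}$. A tree of height $h\ge1$ is a set $T_0\cup(v+T_1)\subset V/E$, where $v\ne0$ and $T_0,T_1$ are trees of height $h-1$ whose branchings have level at least that of $v$ plus $2$. Its \emph{branchings} are $v$, called the first one, and those of $T_0$ and $T_1$.
\end{definition}

A tree of height $h$ contains $0$. It has $2^h$ points, because $T_0$ and $T_1$ are much smaller than $v$. A uniform point of the tree is obtained by tossing $h$ fair coins $\xi_i\in\{0,1\}$. It equals $\sum_i\xi_iv_i$, where the branching $v_i$ is determined by $\xi_1,\dots,\xi_{i-1}$. The level of the coin $\xi_i$ is that of $v_i$.

\begin{definition}
A \emph{forest above level $j$} is a finite family $\cF$ of trees, with independent coins, whose branchings all have level greater than $j$. Trees of height $0$ are not counted.

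For $\ell\ge j$, we denote by $J_\ell$ the number of tossed coins of level at most $\ell$, and by $Y_\ell$ the sum of the corresponding terms $\xi v$. Given these coins, the remaining subtrees form a forest $\cF_\ell$ above level $\ell$.
\end{definition}

All our forests will have at most $P$ trees. For such a forest above level $j$, any sum $y$ of some of its terms satisfies
\begin{equation}\label{small}
|y|_{jL}\le P\eta\,(\Gamma^{-1}+\Gamma^{-3}+\cdots)\le\eta .
\end{equation}
For $j<j'$ and $x\in\Omega_{jL}$ we define
\[\Phi_{j,j'}(x,\cF)=\E\Big[Z_{jL,j'L}(x+Y_{j'})\dev{\gamma J_{j'}}\Big].\]
A bound on $\Phi$ expresses that each coin reduces the deviation by a factor $e^\gamma$. Let $j<\ell<j'$. Conditioning on the coins of level at most $\ell$, and using \eqref{split} and \eqref{small}, we get
\begin{equation}\label{concat}
\Phi_{j,j'}(x,\cF)\preceq\E\Big[\frac{\dev{\gamma J_\ell}}{a_{jL,\ell L}}\sum_{w\in W_{jL,\ell L}(x+Y_\ell)}\Phi_{\ell,j'}\big(x+Y_\ell-\pi(w),\cF_\ell\big)\Big].
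\end{equation}
In particular, if every term $\Phi_{\ell,j'}$ on the right is $\preceq\dev c$, then $\Phi_{j,j'}(x,\cF)\preceq\dev c\Phi_{j,\ell}(x,\cF)$.

\begin{definition}
Property $\cP(n,\beta,p)$ holds if $\Phi_{j,j+n}(x,\cF)\preceq\dev{\beta nL}$ for all $E$, $j$ and $x\in\Omega_{jL}$, and all forests $\cF$ above level $j$ with at most $p$ trees.
\end{definition}

The proof now rests on two propositions. The first is proved in Section~\ref{s3}, the second in Sections~\ref{s4} and~\ref{s5}.

\begin{proposition}\label{base}
If $L$ is large, then $\cP(n,\alpha+2\delta,P)$ holds for all large $n$.
\end{proposition}

\begin{proposition}\label{step}
If $L$ is large, there is $n_*$ with the following property. Suppose that $n\ge n_*$, that $nL$ is separated, and that $\cP(n,\beta,p)$ holds with $\beta\ge\alpha/2$ and $Q\le p\le P$. Then
\[\cP\Big(qn,\ \beta-\frac{\kappa\gamma_0}{8P},\ p-Q\Big)\]
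holds for all large $q$.
\end{proposition}

\begin{proof}[End of the proof of Theorem~\ref{D}]
Fix $L$ large. Start from Proposition~\ref{base}, with $n\ge n_*$ large and $nL$ separated. Apply Proposition~\ref{step} $\lfloor P/Q\rfloor$ times, each time choosing $q$ so that the new length is separated. The total decrease of $\beta$ is at least $\kappa\gamma_0/(16Q)=3\delta$. It is at most $\gamma_0$, so the condition $\beta\ge\alpha/2$ holds throughout.

For the empty forest we obtain $Z_{0,N}(x)\preceq\dev{(\alpha-\delta)N}$ for all $E$ and $x\in\Omega_0$, with $N$ arbitrarily large. By translation in time and \eqref{split},
\[\alpha(N+1)\le z_{N+1}\le z_1+(\alpha-\delta)N.\]
This is impossible for large $N$.
\end{proof}

\section{From simultaneous branchings to a quotient}\label{s3}

We prove Proposition~\ref{base}. This is where the induction on $\dim E$ is used.

\subsection{Averages along a progression}

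\begin{lemma}\label{AP}
Let $L$ be large, $t_0=jL$ and $t_1=(j+2)L$. Let $v$ have level $j+1$ and date $\tau$, and let $R$ be an integer with $k^{1/4}\le2R+1\le k+1$. Then, for $x\in\Omega^+_{t_0}$ and any vectors $y_i$ with $|y_i|_\tau\le\eta$,
\[\frac1{2R+1}\sum_{|i|\le R}Z_{t_0,t_1}(x+iv+y_i)\preceq\dev{2\alpha'L-\gamma_0L+C}.\]
\end{lemma}

\begin{proof}
Put $M=2\max_\Omega|y|+\max_D|u|/(1-\rho)$, and let $s$ be the first time at which $R|v|_s\ge M$. Then $R|v|_s\le\Lambda M$. For large $L$ we have
\[R|v|_{t_0}\le k\eta/\Gamma<M\qquad\text{and}\qquad R|v|_{\tau-1}\ge R\eta/\Lambda^2\ge M,\]
so $t_0<s<\tau<t_1$. The ratio $|v|_\tau/|v|_s$ is comparable to $R$. Hence $\tau-s\ge\log R/\log\Lambda-C$, and the choices of $k$ and $\gamma_0$ give
\begin{equation}\label{gain}
\tfrac\alpha2(\tau-s)\ge\gamma_0L-C.
\end{equation}

Let $E'=E+\R v$, and mark with a prime the objects attached to $E'$. Each norm $|\cdot|'_t$ is the quotient of the Euclidean norm $|\cdot|_t$. So $\vol_t$ is proportional to $\vol'_t/|v|_t$, with a factor independent of $t$. Thus
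\[a'_{s,\tau}=a_{s,\tau}\,|v|_\tau/|v|_s\]
is comparable to $R\,a_{s,\tau}$. In view of \eqref{gain}, it is enough to prove that
\begin{multline}\label{three}
\sum_{|i|\le R}\#W_{t_0,t_1}(x+iv+y_i)\\
\preceq a_{t_0,s}\,a'_{s,\tau}\,a_{\tau,t_1}\dev{\alpha'(s-t_0)+\tfrac\alpha2(\tau-s)+\alpha'(t_1-\tau)+C}.
\end{multline}
We cut words as $w_1w_2w_3$ at the times $s$ and $\tau$. We count $w_1$ and $w_3$ by \eqref{basic}. We count $w_2$ by Theorem~\ref{D} for $E'$, with $\varepsilon=\alpha/2$.

\smallskip
\noindent\emph{Upper case.} Suppose $w_1w_2w_3\in W_{t_0,t_1}(x+iv+y_i)$. Then $x+iv+y_i-\pi(w_1)\in\Omega_s$, so $|x-\pi(w_1)|_s\le C$. This bounds the number of $w_1$. Likewise
\[|x+iv-\pi(w_1w_2)|_\tau\le R_0+\eta.\]
Modulo $E'$, this bounds the number of $w_2$ given $w_1$. Since $|v|_\tau>\eta/\Lambda$, it also leaves at most $C$ values of $i$ given $w_1w_2$. For each of them \eqref{basic} bounds the number of $w_3$.

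\smallskip
\noindent\emph{Lower case.} Take any $w_1\in W_{t_0,s}(x)$ and any $w_2\in W'_{s,\tau}(x-\pi(w_1))$. There is $\theta\in\R$ such that $x+\theta v-\pi(w_1w_2)\in\Omega_\tau$. The triangle inequality gives $|\theta v|_s\le M$, hence $|\theta|\le R$. Choose an integer $i\in[-R,R]$ with $|i-\theta|\le1$. Then $x+iv+y_i-\pi(w_1w_2)\in\Omega_\tau^+$, and \eqref{basic} bounds from below the number of $w_3$ such that $w_1w_2w_3\in W_{t_0,t_1}(x+iv+y_i)$.

\smallskip
This proves \eqref{three} in both cases.
\end{proof}

\subsection{Sums of many coins}

\begin{lemma}\label{rich}
Let $L$ be large and $x\in\Omega_{jL}$. Let $\cF$ be a forest above level $j$ with at most $P$ trees, of which at least $k_0$ have their first branching at level $j+1$. Then
\[\Phi_{j,j+2}(x,\cF)\preceq\dev{2\alpha'L+C}.\]
\end{lemma}

\begin{proof}
Choose $k$ of these branchings, $v_1,\dots,v_k$, with a common date $\tau$ and within $\eta/k$ of $v=v_1$ for $|\cdot|_\tau$. The later branchings of these $k$ trees have level at least $j+3$. We condition on the coins of the other trees. Then
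\[x+Y_{j+2}=x'+Sv+y,\qquad S=\sum_{i=1}^k\xi_i-\frac k2,\qquad y=\sum_{i=1}^k\xi_i(v_i-v),\]
where $x'$ is now fixed. By \eqref{small} and $k|v|_{jL}\le\eta$, we have $x'\in\Omega_{jL}^+$. Also $|y|_\tau\le\eta$. For each value $i$ of $S$, replace $y$ by the compatible value $y_i$ which makes $Z_{jL,(j+2)L}(x'+iv+y)$ largest in the upper case, and smallest in the lower case.

The law of $S$ is symmetric and unimodal on $\Z$. It is therefore a mixture of uniform laws on intervals $\{-R,\dots,R\}$. For the mixing variable $R$,
\[\E\big[(2R+1)^{-1}\big]=\mathbb P(S=0)\le k^{-1/2}.\]
So the event $2R+1<k^{1/4}$ has probability at most $k^{-1/4}\le Ce^{-\gamma_0L}$. Outside this event we apply Lemma~\ref{AP}. On this event we use \eqref{basic} in the upper case, and the bound $Z\ge0$ in the lower case. This gives
\[\E\,Z_{jL,(j+2)L}(x+Y_{j+2})\preceq\dev{2\alpha'L-\gamma_0L+C}.\]
Finally, each tree tosses at most one coin at the levels $j+1$ and $j+2$. Hence $\gamma J_{j+2}\le\gamma P=\gamma_0L$.
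\end{proof}

\subsection{Proof of Proposition~\ref{base}}
Let $C\geq0$ exceed the constants of \eqref{basic} and Lemma~\ref{rich}. We show by induction on $n$ that, for forests with at most $P$ trees,
\[\Phi_{j,j+n}(x,\cF)\preceq\dev{n(\alpha'L+C+\gamma_0)+\gamma_0L}.\]
The number $J_{j+1}$ is not random, and is at most $P$. By \eqref{basic} and \eqref{small},
\[\Phi_{j,j+1}(x,\cF)\preceq\dev{\alpha'L+C+\gamma J_{j+1}}.\]
This settles $n=1$. Let $n\ge2$. If $J_{j+1}<k_0$, then $\gamma J_{j+1}\le\gamma_0$, and we apply \eqref{concat} with $\ell=j+1$. Otherwise we use Lemma~\ref{rich}, followed when $n>2$ by \eqref{concat} with $\ell=j+2$.

The proposition follows as soon as $(C+\gamma_0)/L+\gamma_0/n\le\delta$. \qed

\section{From exponential separation to trees}\label{s4}

\subsection{Separation in every quotient}
Two distinct words may have the same image in $V/E$. Non-resonance prevents this, in a quantitative way, for many of the successive blocks.

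\begin{lemma}\label{sep}
There is an integer $Q\ge2$ with the following property. Let $N$ be a separated length, and let $q$ be large in terms of $N$. Then for every subspace $E\ne V$, at least half of the indices $0\le i<q$ are \emph{good}, meaning that
\[|\pi(w)-\pi(w')|_{(i+Q)N}>\eta\]
for all distinct words $w,w'$ indexed by $[iN,(i+1)N)$.
\end{lemma}

\begin{proof}
Let $\mathcal Z\subset V$ be the set of differences $\pi(w)-\pi(w')$ of distinct words of $D^N$. For a constant $C_1$ chosen below, consider the closed subset
\[F=\{[\varphi]:\ |\varphi(z)|\le e^{-C_1N}\|\varphi\|\text{ for some }z\in\mathcal Z\}\]
of the projective space of real linear forms. If $\varphi\ne0$ vanishes on $E$, then
\[|A^tz|_t=\operatorname{dist}(z,A^{-t}E)\ge|\varphi A^t(z)|/\|\varphi A^t\|.\]
So, if $Q$ is large in terms of $C_1$, $\rho$ and $\eta$, the index $i$ is good whenever $[\varphi A^{iN}]\notin F$.

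Suppose that the lemma fails for arbitrarily large $q$. A limit of empirical measures is then a probability $\nu$, invariant under $[\varphi]\mapsto[\varphi A^N]$, with $\nu(F)\ge1/2$. We show that no such $\nu$ exists if $C_1$ is large, independently of $N$.

For each modulus $\varrho$, let $U_\varrho$ be the space of real forms which are combinations of eigenforms with eigenvalues of modulus $\varrho$. The Jordan form shows that every limit point of $[\varphi A^t]$, as $t\to+\infty$, lies in some $\mathbb P(U_\varrho)$. By Poincar\'e recurrence, $\nu$ is carried by these disjoint invariant sets. We may assume that it is carried by one of them.

Write $\varphi=\sum_jc_j\psi_j\in U_\varrho$, where $\psi_j$ has eigenvalue $\varrho\zeta_j$. The powers of $(\zeta_j)_j$ generate a compact group $G$, which acts on $U_\varrho$ by multiplying the coordinates $c_j$. The powers of $(\zeta_j^N)_j$ generate a closed subgroup of finite index. Hence $\nu$ is invariant under the identity component $G^0$, which is a torus.

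By $(H_1)$, the coordinate characters are pairwise distinct on $G^0$: otherwise some $\zeta_j/\zeta_{j'}$ would have finite order. So there is a homomorphism $\theta\mapsto(e^{\mathrm ik_j\theta})_j$ from the circle to $G^0$ with distinct integers $k_j$. It does not depend on $N$. Let $R\ge1$ bound the numbers $|k_j-k_{j'}|$.

Fix $z\in\mathcal Z$ and $\varphi\in U_\varrho$ of norm $1$. Along the orbit of $\varphi$ under this circle, the norm stays bounded, and the value at $z$ is
\[\sum_jc_j\psi_j(z)e^{\mathrm ik_j\theta}.\]
Up to a factor of modulus one, this is a polynomial in $e^{\mathrm i\theta}$ of degree at most $R$. Since $N$ is separated, one of its coefficients has modulus at least $C^{-1}e^{-2C_0N}$.

A polynomial of degree at most $R$, with roots $z_l$ and a coefficient of modulus at least $1$, has modulus at least
\[2^{-R}\prod_l\frac{|e^{\mathrm i\theta}-z_l|}{\max(1,|z_l|)}\]
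at $e^{\mathrm i\theta}$. It is therefore at most $\varepsilon$ only on a set of $\theta$ of measure $O(\varepsilon^{1/R})$. Averaging over the circle and summing over $z$, we get
\[\nu(F)\le Cm^{2N}e^{-(C_1-2C_0)N/R}.\]
This is less than $1/2$ for all $N\ge1$ when $C_1$ is large.
\end{proof}

\subsection{Extraction of a tree}

\begin{lemma}\label{tree}
There is $\kappa\in(0,1/2]$, independent of $L$, such that the following holds for $L$ and $n$ large. Let $X\subset\Omega_{jL}$ be a finite set whose non-zero differences have level at most $j+Qn$. If $\#X>e^{\sigma nL}$, then $X$ contains a translate of a tree of height $\lceil\kappa n\rceil$ whose branchings have level greater than $j$.
\end{lemma}

\begin{proof}
Call a set \emph{$\ell$-small} if its diameter for $|\cdot|_{\ell L}$ is at most $\eta$. The branchings of a tree are differences of its points. So a tree with a translate in an $\ell$-small set has all its branchings at level at least $\ell$.

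There are constants $C_2$ and $C_3$, independent of $L$, with these two properties:
\begin{itemize}
\item a set of diameter at most $\max(\eta,\operatorname{diam}\Omega)$ for $|\cdot|_{\ell L}$ splits into at most $e^{C_2L}$ sets which are $(\ell+2)$-small;
\item a set of diameter at most $3\eta$ for $|\cdot|_{\ell L}$ splits into at most $C_3$ sets which are $\ell$-small.
\end{itemize}

Let $F(\ell,h)$ be the largest size of an $\ell$-small subset of $X$ containing no translate of a tree of height $h$. Then $F(\ell,0)=0$, and $F(\ell,h)\le1$ for $\ell>j+Qn$. We claim that
\[F(\ell,h)\le e^{C_2L}F(\ell+2,h-1)+C_3F(\ell+1,h)\qquad(h\ge1).\]
Split such a subset into $(\ell+2)$-small cells. The cells with no tree of height $h-1$ account for the first term. In each other cell, choose a translate $x_i+T_i$ of a tree of height $h-1$. If some $x_{i'}-x_i$ had level $\ell$, then $(x_i+T_i)\cup(x_{i'}+T_{i'})$ would be a translate of a tree of height $h$. So the points $x_i$ form an $(\ell+1)$-small set, and the union of their cells has diameter at most $3\eta$ for $|\cdot|_{(\ell+1)L}$. This accounts for the second term.

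Descending induction on $\ell$ now gives
\[F(\ell,h)\le e^{C_2Lh}(C_3+1)^{\max(0,\,j+Qn+1-\ell)}.\]
Split $X$ into $(j+2)$-small sets. If none contains a tree of height $h=\lceil\kappa n\rceil$, then
\[\#X\le e^{C_2L(h+1)}(C_3+1)^{Qn}.\]
With $\kappa=\min(1/2,\sigma/(3C_2))$, this is at most $e^{\sigma nL}$ for $L$ and $n$ large.
\end{proof}

\section{Renormalization: from one block to many}\label{s5}

We prove Proposition~\ref{step}. Put $N=nL$ and $h=\lceil\kappa n\rceil\le n$. By translation in time, it suffices to bound $\Phi_{0,qn}$. We choose $n_*$ so that Lemma~\ref{tree} applies, $N\ge2$, and
\begin{equation}\label{nstar}
\frac{\log2}{N}\le\frac{\kappa\gamma_0}{8P}.
\end{equation}
Fix $E$, and let $g_i$ be the number of good indices in $[i,q-Q]$. By Lemma~\ref{sep}, $g_0\ge q/4$ for large $q$, uniformly in $E$.

\subsection{Admissible forests}
A forest above level $in$ is \emph{$i$-admissible} if it consists of:
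\begin{itemize}
\item at most $p-Q$ arbitrary trees;
\item for each $0\le i'<i$, at most one more tree, whose branchings have level less than $(i'+Q)n$.
\end{itemize}
A tree of the second kind has height $0$ unless $i'>i-Q$. So an admissible forest has at most $p$ trees, and $\cP(n,\beta,p)$ applies to it. If $\cF$ is $i$-admissible, then $\cF_{(i+1)n}$ is $(i+1)$-admissible. It remains so when we add one tree whose branchings have levels strictly between $(i+1)n$ and $(i+Q)n$.

\begin{lemma}\label{down}
For $0\le i<q$, $x\in\Omega_{iN}$ and any $i$-admissible forest $\cF$,
\[\Phi_{in,qn}(x,\cF)\preceq\dev{U_i},\qquad\text{where}\quad U_i=(q-i)(\beta N+\log2)-\gamma hg_i .\]
\end{lemma}

\begin{proof}
We use descending induction on $i$. For $i=q-1$ we have $g_i=0$, and the bound follows from $\cP(n,\beta,p)$.

Let $i<q-1$, and apply \eqref{concat} with $\ell=(i+1)n$. By induction, each term on its right side is $\preceq\dev{U_{i+1}}$. If $g_i=g_{i+1}$, this and $\cP(n,\beta,p)$ give the result.

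Assume now that $i$ is good and $i\le q-Q$. Condition on the coins of level at most $\ell$. The points
\[x+Y_\ell-\pi(w),\qquad w\in W_{iN,(i+1)N}(x+Y_\ell),\]
are distinct. They form a set $X\subset\Omega_{\ell L}$ whose non-zero differences have level less than $(i+Q)n$. Repeated use of Lemma~\ref{tree} writes $X$ as a disjoint union of translates of trees of height $h$, and of a residue of at most $e^{\sigma N}$ points.

Let $x'+T$ be one of these translates. Then $x'\in\Omega_{\ell L}$, and the forest $\cF_\ell\cup\{T\}$ is $(i+1)$-admissible. All $h$ coins of $T$ have level less than $qn$. Therefore
\[\frac{\dev{\gamma h}}{\#T}\sum_{x''\in x'+T}\Phi_{\ell,qn}(x'',\cF_\ell)=\Phi_{\ell,qn}(x',\cF_\ell\cup\{T\})\preceq\dev{U_{i+1}}.\]
In other words, the average of $\Phi_{\ell,qn}(\cdot,\cF_\ell)$ over each tree is $\preceq\dev{U_{i+1}-\gamma h}$. It remains to treat the residue.

\smallskip
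\noindent\emph{Lower case.} By \eqref{small}, $x+Y_\ell\in\Omega^+_{iN}$. Hence $\#X\ge2^N\ge2e^{\sigma N}$, and the trees contain at least half of $X$. Discarding the residue in \eqref{concat}, we get
\[\Phi_{in,qn}(x,\cF)\ge\tfrac12e^{\gamma h-U_{i+1}}\,\Phi_{in,\ell}(x,\cF)\ge\tfrac12e^{\gamma h-U_{i+1}-\beta N}=e^{-U_i}.\]

\smallskip
\noindent\emph{Upper case.} The trees contribute to \eqref{concat} at most
\[e^{U_{i+1}-\gamma h}\,\Phi_{in,\ell}(x,\cF)\le e^{U_{i+1}-\gamma h+\beta N}=\tfrac12e^{U_i}.\]
Since $a_{iN,(i+1)N}\ge1$ and $\gamma J_\ell\le\gamma Pn=\gamma_0N$, the residue contributes at most $e^{U_{i+1}+(\sigma+\gamma_0)N}$. This is also at most $\frac12e^{U_i}$, because $\gamma h\le\gamma_0N$ and $\sigma+2\gamma_0\le\alpha/2\le\beta$.
\end{proof}

\subsection{Proof of Proposition~\ref{step}}
A forest above level $0$ with at most $p-Q$ trees is $0$-admissible. We have $\gamma h/N\ge\kappa\gamma_0/P$ and $g_0\ge q/4$. With \eqref{nstar}, this gives
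\[\frac{U_0}{qN}\le\beta+\frac{\kappa\gamma_0}{8P}-\frac{\kappa\gamma_0}{4P}=\beta-\frac{\kappa\gamma_0}{8P}.\]
Lemma~\ref{down} with $i=0$ is then the required property. \qed

\begin{thebibliography}{BCP}
\small
\bibitem[Ba]{Ba} S. Baker, The growth rate and dimension theory of beta-expansions, \emph{Fund. Math.} 219 (2012).
\bibitem[Be]{Be} P. Berger, Generic family with robustly infinitely many sinks, \emph{Invent. Math.} 205 (2016).
\bibitem[BCP]{BCP} P. Berger, S. Crovisier, E. Pujals, Iterated functions systems, blenders, and parablenders, in \emph{Recent developments in fractals and related fields}, Birkh\"auser (2017).
\bibitem[BD]{BD} C. Bonatti, L. J. D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms, \emph{Ann. of Math.} 143 (1996).
\bibitem[CS]{CS} E. Corso, P. Shmerkin, Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing in $\R^d$, arXiv:2409.04608.
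\bibitem[DJK]{DJK} K. Dajani, K. Jiang, T. Kempton, Self-affine sets with positive Lebesgue measure, \emph{Indag. Math.} 25 (2014).
\bibitem[Fa]{Fa} K. Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988).
\bibitem[FS]{FS} D.-J. Feng, N. Sidorov, Growth rate for beta-expansions, \emph{Monatsh. Math.} 162 (2011).
\bibitem[Fe]{Fe} Z. Feng, Dimension of diagonal self-affine measures with exponentially separated projections, arXiv:2501.17378.
\bibitem[FW]{FW} H. Furstenberg, B. Weiss, Markov processes and Ramsey theory for trees, \emph{Combin. Probab. Comput.} 12 (2003).
\bibitem[G\"u]{Gu} C. S. G\"unt\"urk, One-bit sigma-delta quantization with exponential accuracy, \emph{Comm. Pure Appl. Math.} 56 (2003).
\bibitem[HS]{HS} K. G. Hare, N. Sidorov, Multidimensional self-affine sets: non-empty interior and the set of uniqueness, arXiv:1506.08714.
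\bibitem[Ho1]{Ho1} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014).
\bibitem[Ho2]{Ho2} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$, arXiv:1503.09043.
\bibitem[Ke]{Ke} T. Kempton, Counting $\beta$-expansions and the absolute continuity of Bernoulli convolutions, \emph{Monatsh. Math.} 171 (2013).
\bibitem[KK]{KK} S. Kittle, C. Kogler, On absolute continuity of inhomogeneous and contracting on average self-similar measures, preprint (2024).
\bibitem[Op]{Op} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint (2026).
\bibitem[Ra1]{Ra1} A. Rapaport, Dimension of diagonal self-affine sets and measures via non-conformal partitions, arXiv:2309.03985.
\bibitem[Ra2]{Ra2} A. Rapaport, The exact overlaps conjecture for diagonal self-affine sets, arXiv:2612.02048.
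\bibitem[Sh]{Sh} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019).
\bibitem[Va]{Va} P. Varj\'u, Absolute continuity of Bernoulli convolutions for algebraic parameters, \emph{J. Amer. Math. Soc.} 32 (2019).
\end{thebibliography}

\end{document}
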